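# Capacity of the Dirty Paper Channel with a Rate-Limited Helper

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Gaussian dirty paper channel in which the transmitter does not observe the state. A helper, who knows the state noncausally but not the message, describes it to the transmitter at rate $r$. The receiver has no state information. This is the Gaussian case of a problem posed by Heegard and El Gamal in 1983, and its capacity was known to within a constant gap. With input power $P$, state power $Q$ and unit noise power, we show that the capacity equals
$$-\frac12\log\Big(\frac1{1+P}+e^{-2r}\Big)$$
whenever $P$, $r$ and $Q/(P+P^2e^{-2r})$ exceed an absolute constant. In this regime the capacity does not depend on the state power, it is achieved by quantizing the state modulo a lattice, and the helper's link is strictly less useful at the transmitter than at the receiver. For the remaining values of $P$ and $r$, we derive bounds whose gap under strong interference vanishes as $P$ grows.

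## 1 Introduction

State-dependent channels are well understood when the transmitter knows the state exactly. The discrete memoryless channel was solved in [1]. For the Gaussian channel, dirty paper coding removes the state at no cost in rate [2], and lattice strategies do the same for arbitrary state sequences [3].

Much less is known when the state reaches the transmitter over a link of finite rate. Heegard and El Gamal [4] formulated this problem and gave an inner bound. Capacity results have since been obtained when the receiver knows the state, e.g., [4, 5], and when the helper observes the entire additive noise [6, 7]. Causal helpers and message-cognizant helpers have been studied in, e.g., [8, 9].

In this paper, we study Costa's channel with a rate-limited helper and an uninformed receiver. Such a model arises when one base station knows the interference that it causes and describes it to another base station over a finite backhaul. Two properties separate it from the solved cases. First, part of the noise is hidden from the helper, so the helper cannot profit from spending its whole rate on a vanishing fraction of the block as in [6]. Second, one description must serve all messages.

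The closest earlier work is that of Wang [10] on the doubly dirty multiple access channel [11] with cooperating transmitters. Our model is a special case, and [10] determines its capacity to within a constant gap. The outer bounds of [10] reduce here to
$$\min\Big\{\tfrac12\log(1+P),\ r+\tfrac12\log\Big(1+\frac{1+P}{Q}\Big)\Big\}.\tag{1}$$
The scheme of [10] forwards a quantized modulo-lattice signal, and we use the same scheme with a better quantizer. Even then, the gap to (1) is half a bit at $e^{2r}=1+P$ and $Q\to\infty$, however large $P$ is. To our knowledge, the exact capacity was not known for any finite positive $P$, $Q$ and $r$.

Our main contribution is an outer bound that meets the inner bound exactly. The difficulty is that optimal codes are far from Gaussian. Given the description, the state lies in many well separated clusters, and so does the output given the message. We show that the clusters of any code are Gaussian up to an error that is linear in a certain entropy deficit, with constants independent of the blocklength. We then count the clusters by means of two virtual outputs. All errors in this count turn out to be a small multiple of nonnegative terms that can be discarded.

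Section 2 defines the model. Section 3 presents the inner bound, the outer bounds and the capacity result, and Section 4 concludes. The longer proofs are in the appendices.

## 2 Channel Model

Over $n$ channel uses, the output is
$$Y=X+S+Z\in\mathbb R^n,$$
where $S\sim\mathcal N(0,QI)$ and $Z\sim\mathcal N(0,I)$ are independent. The message $M$ is uniform on a finite set and independent of $(S,Z)$.

The helper maps $S$ to an index $T$ that takes at most $e^{nr}$ values, where $r>0$. The encoder maps $(M,T)$ to $X$, subject to $\mathbb E\|X\|^2\le nP$. The decoder estimates $M$ from $Y$ alone. The *capacity* $C(P,Q,r)$ is the supremum of the rates at which the average error probability can be made to vanish. Logarithms are natural.

We use the constants
$$\varepsilon=\frac1P,\qquad s=\frac{(1+P)^2}{P},\qquad d=se^{-2r},\qquad z=1+\varepsilon+d,\qquad \theta=\frac dz,$$
and the rate
$$R_L=\frac12\log\frac sz=-\frac12\log\Big(\frac1{1+P}+e^{-2r}\Big).$$

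**Remark 1.** As $r\to\infty$, $R_L$ tends to Costa's capacity $\frac12\log(1+P)$.

## 3 Main Results

### 3.1 Inner Bound

A dirty paper encoder needs the state only modulo its shaping lattice. The helper therefore quantizes this residue, whose size does not grow with $Q$.

**Proposition 1.** For all $P$, $Q$ and $r$, we have $C(P,Q,r)\ge R_L$.

*Proof.* See Appendix A. ∎

The analysis of the cooperation layer in [10] gives this rate with $1/(e^{2r}-1)$ in place of $e^{-2r}$. It is already noted there that the quantizer can be improved.

### 3.2 Outer Bounds

We first give a bound that holds for all parameters.

**Proposition 2.** Let $a=1/(1+P)$ and $q=e^{-r}$. Then
$$C(P,Q,r)\le-\frac12\log\Big(a+\frac{((q-a)^+)^2}{1-a}\Big)+\frac12\log\frac{(\sqrt Q+\sqrt P)^2+1}{Q}.$$

*Proof.* See Appendix C. ∎

This bound does not use the fact that the helper is ignorant of the message. The next one does.

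**Proposition 3.** There is an absolute constant $\kappa>0$ with the following property. Suppose that
$$z\le\kappa^2s,\qquad Q\ge sz/\kappa^2.\tag{2}$$
Then, for every $n$, every finite-valued helper and every encoder satisfy
$$I(M;Y)\le nR_L+\theta\big(I(S;T)-nr\big)+\frac{\varepsilon}{2z}\big(\mathbb E\|X\|^2-nP\big).\tag{3}$$

*Proof.* See Appendix D. ∎

**Remark 2.** The right side of (3) is linear in the helper's rate and the input power. By conditioning, the resulting bound on capacity therefore also holds when the terminals share randomness.

### 3.3 Capacity

Comparing Propositions 1 and 3, we obtain the main result.

**Theorem 1.** There is an absolute constant $K$ such that, if
$$P\ge K,\qquad e^{2r}\ge K,\qquad Q\ge KP(1+Pe^{-2r}),$$
then
$$C(P,Q,r)=-\frac12\log\Big(\frac1{1+P}+e^{-2r}\Big).$$

*Proof.* Take $K=16/\kappa^2$, where we may assume $\kappa<1$. Then $z/s\le2/K$. Also $s\le4P$ and $z\le4(1+Pe^{-2r})$, so (2) holds. Since $I(S;T)\le nr$, Proposition 3 and Fano's inequality give $C\le R_L$. Proposition 1 gives the reverse inequality. ∎

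Theorem 1 places no restriction on the ratio of $e^{2r}$ to $P$. It covers both the case in which the link is the bottleneck and the case in which the noise is. We have not evaluated $K$. Some conditions are necessary, since $R_L<0$ for small $r$, and $C\to\frac12\log(1+P)$ as $Q\to0$.

**Corollary 1.** For all $P$ and $r$,
$$0\le\limsup_{Q\to\infty}C(P,Q,r)-R_L\le-\tfrac12\log\big(1-(1+P)^{-1/2}\big).$$

*Proof.* The argument of the first logarithm in Proposition 2 is at least $a+q^2-2aq\ge(a+q^2)(1-\sqrt a)$. ∎

**Corollary 2.** Under the conditions of Theorem 1, the capacity is strictly larger if the helper's link goes to the receiver instead of the transmitter.

*Proof.* With the link at the receiver, $I(X;Y|\hat S)$ is achievable whenever $X$ is independent of $(S,\hat S)$ and $I(S;\hat S|Y)\le r$ [12]. Jointly Gaussian variables give the rate
$$-\frac12\log\Big(\frac1{1+P}+\frac{PQ\,e^{-2r}}{(1+P)(1+P+Q)}\Big)>R_L.\qquad∎$$

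In contrast, the two placements give equal capacities when $r=\infty$ [2], and when the helper sees all of the noise [6, 7].

## 4 Conclusion

We determined the capacity of the dirty paper channel with a rate-limited helper when the input power, the link rate and the state power are above the thresholds of Theorem 1. There the quantization error and the residual noise of dirty paper coding simply add, and no code does better. For weak states, low power or low link rates, we have only bounds, and the exact capacity remains open.

## Appendix

### A Proof of Proposition 1

Fix $\eta>0$. By [13], there is a lattice $\Lambda\subset\mathbb R^k$ whose Voronoi cell $\mathcal V$ has second moment $s$ per dimension and satisfies $\frac1k\log|\mathcal V|\ge\frac12\log(2\pi es)-\eta$.

Consider a uniform source on $\mathbb R^k/\Lambda$, with squared error modulo $\Lambda$ as the distortion. The additive test channel with noise uniform on $e^{-r}\mathcal V$ has mutual information $kr$ and distortion $kd$. Apply the rate-distortion theorem, and replace $\Lambda$ by a Cartesian power of itself, whose dimension we again call $k$. We obtain a codebook of at most $e^{kr}$ points with distortion at most $k(d+\eta)$.

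Each block of length $k$ uses independent dithers $\Theta_1,\Theta_2$, uniform on $\mathcal V$.

1. The helper sends the index of the point $\hat C$ nearest to $S+\Theta_1$ modulo $\Lambda$. Let $E=(S+\Theta_1-\hat C)\bmod\Lambda$.
2. To send $\vartheta\in\mathcal V$, the encoder forms $G=(\hat C+\Theta_2-\vartheta)\bmod\Lambda$ and transmits $X=-\frac{P}{1+P}G$, which has power $P$.
3. The decoder computes
$$(Y+\Theta_1+\Theta_2)\bmod\Lambda=\Big(\vartheta+\frac{G}{1+P}+E+Z\Big)\bmod\Lambda.$$

The vectors $G,E,Z$ are independent of each other and of $(\vartheta,S)$, and $G$ and $Z$ have mean zero. This is a memoryless modulo-additive channel with noise power at most $\varepsilon+d+\eta+1=z+\eta$. A uniform input achieves at least $\frac12\log\frac{s}{z+\eta}-\eta$ per dimension.

Run the scheme with a power slightly below $P$, and send zero in the event, of vanishing probability, that $\|X\|^2>nP$. The dithers can then be fixed. Letting $\eta$ and the power margin tend to zero completes the proof. ∎

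### B Two Entropy Lemmas

Write $\mathcal N_t$ for the law $\mathcal N(0,tI)$ and for its density. The symbol $Z_t$ denotes a fresh $\mathcal N_t$ vector. All vectors have finite second moments. Define $D_t(B|\Omega)=\mathbb E\,D(P_{B|\Omega}\|\mathcal N_t)$, so that
$$h(B|\Omega)=\frac n2\log2\pi et+\frac{\mathbb E\|B\|^2-nt}{2t}-D_t(B|\Omega).\tag{4}$$
This divergence does not decrease under further conditioning. We use five known facts.

**(F1)** *Talagrand's inequality* [14]. The vector $B$ can be coupled with an $\mathcal N_t$ vector $G$, independent of $\Omega$, so that $\mathbb E\|B-G\|^2\le2tD_t(B|\Omega)$. In particular, $\mathbb E\|\mathbb E[B|\Omega]\|^2\le2tD_t(B|\Omega)$.

**(F2)** *De Bruijn's identity and the logarithmic Sobolev inequality* [15]. Let $\rho_g$ be minus the gradient of the log-density of $B_g=B+Z_g$ given $\Omega$. For $g>0$,
$$\frac{d}{dg}D_{t+g}(B_g|\Omega)=-\frac12\mathbb E\Big\|\rho_g(B_g)-\frac{B_g}{t+g}\Big\|^2,\qquad D_{t+g}(B_g|\Omega)\le\frac{t}{t+g}D_t(B|\Omega).$$

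**(F3)** *Fisher information along the heat flow* [16]. The function $J(g)=\mathbb E\|\rho_g\|^2=\mathbb E\operatorname{tr}\nabla\rho_g$ satisfies $\frac{d}{dg}h(B_g|\Omega)=J/2$ and $J'=-\mathbb E\|\nabla\rho_g\|^2$. Matrix norms are Hilbert–Schmidt norms.

**(F4)** *Reverse hypercontractivity* [17]. For $f\ge0$, $0<\tau<t$, $\lambda=1-\tau/t$ and $a\in\mathbb R^n$,
$$\lambda^{-1}\log\mathbb Ef(a+Z_t)^\lambda\le\mathbb E\log(f*\mathcal N_{t-\tau})(a+Z_\tau).$$

**(F5)** *The Bhattacharyya bound* [18, 19]. If $A'$ is an independent copy of $A$, then
$$I(A;A+Z_\tau)\ge-\mathbb E_A\log\mathbb E_{A'}e^{-\|A-A'\|^2/8\tau}.$$

The first lemma replaces nearly Gaussian noise by Gaussian noise. Part (a) is a dual form of (F4), akin to the entropic Talagrand inequality of [20]. Parts (b) and (c) use (F1) in the manner of [21].

**Lemma 1.** Let $\delta=D_t(B-A|A,\Omega)$ and $\sigma,\tau>0$.

(a) If $\tau<t$, then $D_{\sigma+t-\tau}(B)\le D_\sigma(A+Z_\tau)+\frac{t}{t-\tau}\delta$.

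(b) If $\tilde\delta=D_t(\tilde B-A|A,\Omega)$ and $\Omega_0$ is a function of $\Omega$, then
$$D_{\sigma+\tau}(\tilde B+Z_\tau|\Omega_0)\le D_\sigma(B|\Omega_0)+2t(\delta+\tilde\delta)/\tau.$$

(c) $I(A;A+Z_{t+2\tau}|\Omega)\le I(A;B+Z_\tau|\Omega)+t\delta/\tau$.

(d) If $4\tau<t$, then
$$h(B|\Omega)\le I(A;A+Z_\tau|\Omega)+\frac n2\log2\pi t+\frac{\mathbb E\|B-A\|^2}{2t}+\frac{4\tau}{t-4\tau}\delta.$$

*Proof.* (a) Let $f=dP_B/d\mathcal N_{\sigma+t-\tau}$. The Donsker–Varadhan inequality given $A$, followed by (F4), yields
$$\mathbb E\log f(B)\le\delta/\lambda+\mathbb E\log(f*\mathcal N_{t-\tau})(A+Z_\tau).$$
The function $f*\mathcal N_{t-\tau}$ has mean one under $\mathcal N_\sigma$. Hence the last term is at most $D_\sigma(A+Z_\tau)$.

(b) By (F1), we can couple the vectors given $(A,\Omega)$ so that $\tilde B=B+E$ with $\mathbb E\|E\|^2\le4t(\delta+\tilde\delta)$. Given $\Omega_0$, the divergence of $(B,E+Z_\tau)$ from $\mathcal N_\sigma\otimes\mathcal N_\tau$ is at most $D_\sigma(B|\Omega_0)+\mathbb E\|E\|^2/2\tau$. Adding the two components does not increase it.

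(c) By (F1), write $A+Z_t=B+E$ with $\mathbb E\|E\|^2\le2t\delta$. Then $A+Z_{t+2\tau}=(B+Z_\tau)+(E+Z'_\tau)$, and
$$I(A;E+Z'_\tau|B+Z_\tau,\Omega)\le\mathbb E\|E\|^2/2\tau.$$

(d) Condition on $\Omega$. Let $f=P_A*\mathcal N_t$ and $\mu=\mathbb E[B-A|A]$. The function $-\log f(b)-\|b\|^2/2t$ is concave, so
$$h(B)\le-\mathbb E\log f(B)\le-\mathbb E\log f(A+\mu)+\frac{\mathbb E\|B-A\|^2-\mathbb E\|\mu\|^2}{2t}.$$
Inside $f(A+\mu)$, use
$$\frac{\|A+\mu-A'\|^2}{t}\le\frac{\|A-A'\|^2}{4\tau}+\frac{\|\mu\|^2}{t-4\tau}.$$
Then apply (F5) and $\mathbb E\|\mu\|^2\le2t\delta$. ∎

Now let $\Omega$ be finite-valued, and let $B=B^\circ+Z_1$ with $Z_1$ independent of $(B^\circ,\Omega)$. Fix $t\ge1$. For $g>-1$, let $B_g=B^\circ+Z_{1+g}$ and $t_g=t+g$. Define the *profile* of $(B,\Omega,t)$ by
$$\Psi(g)=h(B_g|\Omega)-\frac n2\log2\pi et_g.$$
Put $u=1/t_g$, $\varphi_g(b)=b-t_g\rho_g(b)$ and $\omega(g)=nt_g-t_g^2J(g)$. By (F3),
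$$\frac{d\Psi}{du}=\frac{\omega}{2},\qquad \omega'(g)=\mathbb E\|\nabla\varphi_g\|^2\ge0.\tag{5}$$
Thus $\Psi$ is concave in $u$. This is a linearized form of Costa's entropy power inequality [16].

For $L\ge7t$, let $\ell(u)$ be the chord of $\Psi$ between $g=0$ and $g=L$. Let $b$ be its slope, and define the *deficit* $\Delta=\max_{0\le g\le L}(\Psi-\ell)$.

The second lemma finds the cluster centers. Approximation by Gaussian mixtures under a small logarithmic Sobolev deficit was studied in [22]. The sum and difference of two vectors are used as in the doubling method of [23].

**Lemma 2.** There is a vector $A$, generated from $(B,\Omega)$ and independent randomness, such that $\mathbb E[B|A,\Omega]=A$ and
$$D_t(B-A|A,\Omega)\le74\Delta,\qquad I(A;B|B+Z_L,\Omega)\le76\Delta,$$
$$\big|\mathbb E\|B-A\|^2-nt-2b\big|\le144\,t\Delta.$$

*Proof.* All laws below are conditional on $\Omega$. By concavity, $|\omega(g)-2b|\le16t\Delta$ for $t\le g\le3t$. Hence some $g$ in this interval has $\omega'(g)\le16\Delta$. Fix this $g$.

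Let $g_0=t_g/2-t\in[0,t]$, let $N$ be a fresh $\mathcal N_{t_g/2}$ vector, and put
$$B^\pm=B+Z_{g_0}\pm N.$$
Each of $B^\pm$ has the law of $B_g$. Given $B^+$, draw $\tilde B$ from the conditional law of $B^-$, independently of everything else. Set $A=\mathbb E[B|\tilde B,\Omega]$.

The linear map from $(B+Z_{g_0},N)$ to $(B^+,B^-)$ has determinant $\pm2^n$, and $1/t_{g_0}=2/t_g$. Therefore
$$I(A;B|\Omega)\le I(B^+;B^-|\Omega)=2\Psi(g)-\Psi(g_0)\le\ell(0)+2\Delta=\Psi(0)-\frac bt+2\Delta.\tag{6}$$

Write $\rho^\pm=\rho_g(B^\pm)$ and $\varphi^\pm=\varphi_g(B^\pm)$. Tweedie's formula gives $\mathbb E[B|B^+]=\varphi^++t\rho^+$, with mean squared error $ng-g^2J$. Hence
$$\mathbb E\|B-\varphi_g(\tilde B)\|^2=ng-g^2J+\mathbb E\|t\rho^++\varphi^+-\varphi^-\|^2.$$
We have $t_g(\rho^+-\rho^-)=2N-(\varphi^+-\varphi^-)$. The symmetry $N\to-N$ and Gaussian integration by parts give
$$\mathbb E[\rho^+\cdot(\varphi^+-\varphi^-)]=\tfrac12\mathbb E[(\rho^+-\rho^-)\cdot(\varphi^+-\varphi^-)]\le\frac2{t_g}\mathbb E[N\cdot\varphi^+]=\frac{\omega(g)}{t_g}.$$
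The Gaussian Poincaré inequality in $N$ gives
$$\mathbb E\|\varphi^+-\varphi^-\|^2\le2t_g\omega'(g)\le128t\Delta.$$
Substituting $t_gJ=n-\omega/t_g$, we obtain
$$w:=\mathbb E\|B-A\|^2-nt\le\omega(g)+128t\Delta\le2b+144t\Delta.\tag{7}$$

For $v\ge0$, let $\delta(v)=D_{t_v}(B+Z_v-A|A,\Omega)$. By (4),
$$I(A;B+Z_v|\Omega)=\Psi(v)-\frac{w}{2t_v}+\delta(v).$$
At $v=0$, this identity and (6) give $0\le\delta(0)\le(w-2b)/2t+2\Delta$. Together with (7), we get $\delta(0)\le74\Delta$ and $w-2b\ge-4t\Delta$. Subtracting the identities at $v=0$ and $v=L$ gives
$$I(A;B|B+Z_L,\Omega)\le\Big(b-\frac w2\Big)\Big(\frac1t-\frac1{t_L}\Big)+\delta(0)\le76\Delta.\qquad∎$$

### C Proof of Proposition 2

Let $V=S+Z$. Let $n/t$ be the Fisher information of $V$ given $T$, and put $w=t-1\ge0$. Define
$$\varrho=\exp\Big(\frac2n\big(h(Y|M)-h(S)\big)\Big).$$

The profile of $(V,T,t)$ has $\omega(0)=0$, so by (5) it is largest at $g=0$. Letting $g\downarrow-1$ gives $w>0$ and $h(V|T)-h(S|T)\ge\frac n2\log(1+1/w)$. Since $h(Y|M)\ge h(V|T)$,
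$$\varrho\ge q^2(1+1/w).\tag{8}$$

The Fisher information of $Y$ given $M$ is at most $n/t$. Hence the profile of $(Y,M,t)$ is nonincreasing for $g\ge0$. As in the outer bound of [11],
$$h(Y+Z_g|M)\ge h(S)-I(S;X+Z+Z_g|M)\ge h(S)-\frac n2\log\Big(1+\frac P{1+g}\Big).$$
Thus
$$\varrho\ge\frac{(1+w)(1+g)}{(1+w+g)(1+P+g)}\qquad(g\ge0).$$

The choice $g=0$ gives $\varrho\ge a$. For $w\ge1/P$, the choice $1+g=\sqrt{Pw}$ gives $\varrho\ge(1+w)/(\sqrt P+\sqrt w)^2$. This bound increases with $w$, whereas (8) decreases.

If $q\ge a$, the two bounds cross at $w=Pq^2/(1-q)^2\ge1/P$. Their common value there is $a+(q-a)^2/(1-a)$. Fano's inequality and $h(Y)\le\frac n2\log2\pi e((\sqrt Q+\sqrt P)^2+1)$ complete the proof. ∎

### D Proof of Proposition 3

Throughout, $O(\cdot)$ hides an absolute constant, which does not depend on $\kappa$, $n$, the channel parameters or the code. We take $\kappa$ sufficiently small.

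#### Step 1: A Gaussian reference law

Let $\mathsf G$ be the law under which $S,X,Z,N$ are independent with laws $\mathcal N_Q,\mathcal N_P,\mathcal N_1,\mathcal N_d$. Write $\mathbb E_*$ for expectation under $\mathsf G$. Variances are per coordinate. Put
$$\gamma=\frac Q{Q+d},\quad d_0=\gamma d,\quad Q_0=Q-d_0,\quad y=1+d_0,$$
$$c=\frac{\gamma(1+\varepsilon)}2,\quad k=2c-1,\quad\nu=c^2P,\quad L=\kappa s.$$
Define
$$V=S+Z,\quad Y=V+X,\quad S'=S+N,\quad U'=S'+(1+\varepsilon)X,$$
$$U=\mathbb E_*[Y|U'],\quad\hat S=\gamma S',\quad F=V-\hat S,\quad\tilde X=X-\mathbb E_*[X|U].$$

Under $\mathsf G$, the following hold.

- The vectors $\hat S,X,F$ are independent, with variances $Q_0,P,y$.
- The vector $U$ is a nonzero multiple of $\gamma U'=\hat S+2cX$.
- The vector $U'-Y$ is independent of $Y$ and has variance $z$.
- If $\tilde P\le P$ denotes the variance of $\tilde X$, then $Y-U=F-k\tilde X$ has variance $x=y+k^2\tilde P$.

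Assumption (2) gives
$$\varepsilon=O(\kappa^2/z),\quad s/Q\le\kappa^2/z,\quad1-\gamma\le\kappa^2\varepsilon,\quad0<k\le\varepsilon,\quad x-y\le\varepsilon,$$
$$z/2\le y\le x\le z\le\kappa L,\qquad s/5\le\nu\le s/4.$$
Also $1-\theta=(1+\varepsilon)/z$, and $\mathbb E_*[V+aX|U]=(1+O(\kappa^2))U$ for $0\le a\le4$.

We now return to the actual code. Apply Lemma 2 to $(Y,M,x)$ and to $(V,T,y)$, with this $L$ and with independent randomness. Call the resulting vectors $U$ and $A$, and the deficits $\Delta_M$ and $\Delta_T$. Let $b_T$ be the chord slope for $(V,T,y)$. Note that $M$ is independent of $(S,Z,T,A)$.

Define $U',S',\hat S,F,\tilde X$ from the actual $(S,X,Z,U)$ by the same linear formulas as under $\mathsf G$. All linear identities among these vectors remain valid.

For linear forms $B,C$ in $(S,X,Z,U)$ and fresh noises, put
$$\langle B|C\rangle=-\mathbb E\log\mathsf G(B|C),\qquad\langle B;C\rangle=\langle B\rangle-\langle B|C\rangle=\langle C;B\rangle,$$
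where $\mathbb E$ refers to the actual code. Write $D_*(B|\Omega)$ for $D_t(B|\Omega)$ with $t$ the variance of $B$ under $\mathsf G$. If $C$ is a function of $\Omega$, then
$$h(B|\Omega)=\langle B|C\rangle-D_*\big(B-\mathbb E_*[B|C]\,\big|\,\Omega\big).$$
If $B_1$ and $B_2$ are independent given $C$ under $\mathsf G$, then factoring the density gives
$$\langle B_1;B_2\rangle=\langle C\rangle-\langle C|B_1\rangle-\langle C|B_2\rangle+\langle C|B_1,B_2\rangle.\tag{9}$$

#### Step 2: The error terms

For $g\ge0$, let $Y_g=Y+Z_g$ and $F_g=F+Z_g$, with the same noise. Let $x_g=x+g$ and $y_g=y+g$. Define
$$\delta_1(g)=D_*(Y_g-U|U,M),\qquad\delta_2(g)=D_*(F_g|U,M,T),\qquad j(g)=\delta_2(g)-\delta_1(g).$$

The first virtual output is
$$W=V+cX+Z_{\nu-y}.$$
If $\mathbb E_*[W|U]=mU$, then $W-mU=F+Z_{\nu-y}-c\tilde X$. Put
$$\delta_W=D_*(W-mU|U,M),\qquad\delta_Y=D_*(Y),\qquad\delta_A=D_y(V-A|A,T),$$
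and
$$\mathcal E=\Delta_M+\Delta_T+\delta_Y+\delta_2(0)+\delta_W.$$
The quantity $\mathcal E$ is finite. By Lemma 2, $\delta_1(0)$ and $I(U;Y|Y_L,M)$ are $O(\Delta_M)$, and $\delta_A=O(\Delta_T)$.

Let $\Psi_M$ and $\Psi_T$ be the two profiles. Put $w_U=\mathbb E\|Y-U\|^2-nx$ and $w=\mathbb E\|F\|^2-ny$. By (4),
$$\Gamma_M(g):=\Psi_M(g)-\frac{w_U}{2x_g}=I(U;Y_g|M)-\delta_1(g),$$
$$\Gamma_T(g):=\Psi_T(g)-\frac{w}{2y_g}=I(U;Y_g|M,T)-\delta_2(g).$$
Let $i(g)=I(U;T|Y_g,M)$. Then $i(g)\ge0$ and $i(0)=0$, and the chain rule gives
$$\Gamma_M(g)=\Gamma_T(g)+I(U;T|M)-i(g)+j(g).\tag{10}$$

Since $U$ is generated from $(Y,M)$, we have $I(U;Y|Y_L,M,T)\le I(U;Y|Y_L,M)$. Hence
$$\Gamma_T(g)-\Gamma_T(0)=O(\mathcal E)\qquad(0\le g\le L).\tag{11}$$
The chord slope is
$$b_T=\frac w2+\frac{y\,y_L}{L}\big(\Gamma_T(0)-\Gamma_T(L)\big).\tag{12}$$
Lemma 2, (11) and (12) show that
$$w_A:=\mathbb E\|V-A\|^2-ny=w+O(z\mathcal E).\tag{13}$$

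#### Step 3: The helper's description

For $u>1/y$, concavity bounds the profile $\Psi_T$ by $\Psi_T(0)+(u-1/y)(b_T-y\Delta_T)$. Letting $g\downarrow-1$, we get
$$h(S|T)-\frac n2\log2\pi ed_0\le\Psi_T(0)+\frac{b_T-y\Delta_T}{d_0y}.$$
Multiply by $\theta$ and insert (12). We have $\theta/d_0=1/(\gamma z)$ and $\theta y_L/(d_0L)=1-\theta+O(\kappa/z)$. By (11),
$$\theta h(S|T)\le\theta\Big(\frac n2\log2\pi ed_0+\frac w{2d_0}\Big)+\Gamma_T(0)-(1-\theta)\Gamma_T(L)-\frac{\Delta_T}z+O(\kappa\mathcal E/z).\tag{14}$$

#### Step 4: The function $j$ is almost nonincreasing

We show that
$$-O(\kappa\mathcal E/z)\le j(g)\le j(0)+O(\kappa\mathcal E/z)\qquad(g\ge0).\tag{15}$$

First we record that, for any vector $F'$,
$$D_P(F'|U,M,T)\le\delta_2(0)\quad\Longrightarrow\quad D_{\tilde P+2P}(\tilde X+F'+Z_P|U,M)=O(\mathcal E).\tag{16}$$
To see this, apply Lemma 1(b) with center $\tilde X$, $t=\tau=P$, $\Omega=(U,M,T)$ and $\Omega_0=(U,M)$. Take $\tilde B=\tilde X+F'$ and
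$$B=-(W-mU)/c=\tilde X-(F+Z_{\nu-y})/c.$$
Then $D_P(B-\tilde X|\Omega)\le\delta_2(0)$ by (F2), and $D_*(B|\Omega_0)=\delta_W$.

Fix $g>0$, and put $\tilde Y=Y_g-U=F_g-k\tilde X$. Let
$$\beta=2kP/y_g,\qquad\Xi=\tilde X-\beta F_g+Z_{2P-\beta^2y_g}.$$
Here $\beta^2y_g\le4<P$. By (F2) and (16), $D_*(\Xi|U,M)=O(\mathcal E)$.

Under $\mathsf G$, the vector $\tilde Y+k\Xi$ is uncorrelated with both $\tilde X$ and $\Xi$. Thus $\mathsf G_{\tilde Y|\Xi}=\mathsf G_{\tilde Y|\Xi,\tilde X}$, and
$$\mathbb E\,D(P_{\tilde Y|\Xi,U,M}\|\mathsf G_{\tilde Y|\Xi})\le\mathbb E\,D(P_{\Xi,\tilde Y|U,M,T}\|\mathsf G_{\Xi,\tilde Y|\tilde X})\le\delta_2(g).$$
The joint law of $(\Xi,\tilde Y)$ given $(U,M)$ therefore has divergence $O(\mathcal E)$ from $\mathsf G$.

Expand this divergence in the other order, and apply (F1) to $\Xi$ given $(\tilde Y,U,M)$. Since $\Xi$ equals $(1-k\beta)\tilde X-\beta\tilde Y$ plus fresh noise, and $k\beta\le1/2$, we obtain
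$$\mathbb E\|\zeta\|^2=O(P\mathcal E),\qquad\zeta:=\mathbb E[\tilde X|Y_g,U,M]+\frac{k\tilde P}{x_g}\tilde Y.$$

Let $\rho_1$ and $\rho_2$ be minus the scores of $Y_g$ given $(U,M)$ and given $(U,M,T)$. Put $\eta_1=\rho_1-\tilde Y/x_g$ and $\eta_2=\rho_2-F_g/y_g$. From $\rho_1=\mathbb E[\rho_2|Y_g,U,M]$, we get
$$\eta_1=\mathbb E[\eta_2|Y_g,U,M]+k\zeta/y_g.$$
Since $k^2P\le\varepsilon$, (F2) gives
$$j'(g)=\tfrac12\big(\mathbb E\|\eta_1\|^2-\mathbb E\|\eta_2\|^2\big)\le O\Big(\frac{\sqrt{\varepsilon\mathcal E\,\mathbb E\|\eta_2\|^2}}{y_g}+\frac{\varepsilon\mathcal E}{y_g^2}\Big).$$

Now $\int_0^\infty\mathbb E\|\eta_2\|^2dg=2\delta_2(0)$ and $\int_0^\infty y_g^{-2}dg=1/y$. By Cauchy–Schwarz, $j$ increases on any interval by at most $O(\sqrt{\varepsilon/y}\,\mathcal E)=O(\kappa\mathcal E/z)$. As $j(\infty)=0$, this proves (15).

#### Step 5: A lower bound on $\Gamma_M(L)$

Put
$$p=\mathbb E\|X\|^2-nP,\qquad\chi=\mathbb E[X\cdot F],\qquad\delta_H=D_{2\nu}(W-A|A,T).$$

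*Using the independence of $M$ and the description.* We have
$$I(M;W)\le I(M;W|A,T)=h(W|A,T)-h(V+Z_{\nu-y}|A,T).$$
Given $(A,T)$, the vector $X$ is independent of $V$, and $V-A$ has mean zero. Hence $\mathbb E\|W-A\|^2=2n\nu+w_A+c^2p$. By (4) and (F2),
$$I(M;W)\le\frac n2\log2+\frac{c^2p-w_A}{4\nu}-\delta_H+O(\kappa\mathcal E).$$
On the other hand,
$$\langle W|\hat S\rangle-\langle W|\hat S,U\rangle=\frac n2\log2+\frac{c^2p-w+2c\chi}{4\nu}.$$
With (13), this yields
$$I(M;W)\le\langle W|\hat S\rangle-\langle W|\hat S,U\rangle-\frac{\varepsilon\chi}{2c}-\delta_H+O(\kappa\mathcal E).\tag{17}$$

*The entropy of $W$.* The actual law of $V$ is $\mathcal N_{Q+1}$. Lemma 1(b), with $B=V$ and $\tilde B=A+Z_y$, gives $D_{Q+1+L}(A+Z_{y+L})=O(\kappa\mathcal E)$. Lemma 1(a) then gives
$$D_*(W)\le\frac{2\nu}{2\nu-y-L}\,\delta_H+O(\kappa\mathcal E).$$
Likewise, Lemma 1(b) with $B=Y$ and $\tilde B=U+Z_x$ gives $D_*(U+Z_{x+L})=O(\mathcal E)$. Lemma 1(a) with center $mU$ then gives $D_*(W)=O(\mathcal E)$.

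Average these two bounds, giving the first the weight $(1-\kappa)(1-\frac{y+L}{2\nu})=1-O(\kappa)$. We obtain
$$h(W)\ge\langle W\rangle-(1-\kappa)\delta_H-O(\kappa\mathcal E).\tag{18}$$

*The entropy of $W$ given $M$.* Define
$$\Sigma=\Gamma_M(L)+\langle W|U\rangle-h(W|M).$$
Apply Lemma 1(d) with center $mU$ and $\tau=m^2(x+2L)$, and then Lemma 1(c). This gives
$$h(W|M)\le I(U;Y_L|M)+\langle W|U\rangle+O(\kappa\mathcal E).$$
By (F2), $\delta_1(L)=O(\kappa\mathcal E)$. Hence
$$\Sigma\ge-O(\kappa\mathcal E).\tag{19}$$
Also $h(W|M)=I(U;W|M)+\langle W|U\rangle-\delta_W$ and $I(U;W|M)\le I(U;Y|M)$. Therefore
$$\delta_W\le\Sigma+I(U;Y|Y_L,M)+\delta_1(L)\le\Sigma+O(\Delta_M).\tag{20}$$

Finally, let $\bar U=\hat S+2cX$. Under $\mathsf G$, the vector $\bar U-\hat S$ has variance $4\nu$, and $W$ is $(\hat S+\bar U)/2$ plus independent noise of variance $\nu$. The terms in $\hat S\cdot\bar U$ cancel in the joint log-density. So $\hat S$ and $U$ are independent given $W$, as in Wyner's common information [24]. Combining (9), (17) and (18), we get
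$$\Gamma_M(L)\ge\langle\hat S;U\rangle+\frac{\varepsilon\chi}{2c}+\Sigma+\kappa\delta_H-O(\kappa\mathcal E).\tag{21}$$

#### Step 6: A lower bound on $I(U;T|M)$

The second virtual output is
$$W'=V+4cX+Z_{Q_0-y}.$$
Under $\mathsf G$, both $\bar U-2cX$ and $W'-\bar U-2cX$ have variance $Q_0$. The terms in $X\cdot\bar U$ cancel in the joint log-density, so $X$ and $U$ are independent given $W'$.

We claim that
$$D_*(W'|M)=O(\kappa\mathcal E/z).\tag{22}$$
There are constants $m_1,m_2=1+O(\kappa^2)$ such that
$$V-m_1U=F-2c\tilde X,\qquad V+4cX-m_2U=F+2c\tilde X.$$
By (16) and (F2), $D_*(F\pm2c\tilde X+Z_\tau|U,M)=O(\mathcal E)$ for every $\tau\ge8\nu$.

Put
$$B=\frac{m_2}{m_1}(V+Z_{\tau_1}),\qquad\tilde B=V+4cX+Z_{\tau_2}.$$
Choose $\tau_1,\tau_2\ge8\nu$, both $O(s)$, so that $B-m_2U$ and $\tilde B-m_2U$ have the same variance under $\mathsf G$. Then $B$ and $\tilde B$ have the same law under $\mathsf G$.

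The actual $V$ is Gaussian and independent of $M$, so $D_*(B|M)=0$. Apply Lemma 1(b) with center $m_2U$, $\Omega_0=M$ and $\tau=Q_0-y-\tau_2\ge Q/2$. It gives $D_*(W'|M)=O(s\mathcal E/Q)$, which proves (22).

Let $\delta_S=D_*(V+Z_{Q_0-y}|T)$. Then
$$h(W'|M)=\langle W'\rangle-O(\kappa\mathcal E/z),\qquad h(W'|M,T)=\langle W'|X\rangle-\delta_S,$$
$$h(W'|U,M)\le\langle W'|U\rangle,\qquad h(W'|U,M,T)\ge\langle W'|U,X\rangle-\frac y{Q_0}\delta_2(0).$$
Since $I(U;T|M)\ge I(W';T|M)-I(W';T|U,M)$, identity (9) gives
$$I(U;T|M)\ge\langle X;U\rangle+\delta_S-O(\kappa\mathcal E/z).\tag{23}$$

We also need a bound on $\xi=\mathbb E[X\cdot S]$. As $X$ and $S$ are independent given $T$, we have $\xi=\mathbb E\big[\mathbb E[X|T]\cdot\mathbb E[S|T]\big]$. By (F1) and $\mathbb E[W-A|A,T]=c\,\mathbb E[X|T]$,
$$\mathbb E\|\mathbb E[S|T]\|^2\le4Q\delta_S,\qquad\mathbb E\|\mathbb E[X|T]\|^2\le4P\delta_H.$$
Hence
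$$\frac{\theta\varepsilon|\xi|}Q\le\theta\Big(\delta_S+\frac{4\varepsilon}Q\delta_H\Big)\le\theta\delta_S+(1-\theta)\kappa\delta_H.\tag{24}$$

#### Step 7: Combining the bounds

We have
$$I(M;Y)=\langle Y;U\rangle-\delta_Y-\Gamma_M(0),\qquad I(S;T)=\frac n2\log2\pi eQ-h(S|T).$$
Apply (14), and use (10) to replace $\Gamma_T$ by $\Gamma_M$. Note that $j(L)=O(\kappa\mathcal E)$ by (F2). Inserting (21) and (23) gives
$$\begin{aligned}I(M;Y)-\theta I(S;T)\le{}&\Phi-\theta\delta_S-(1-\theta)\kappa\delta_H-\delta_Y-\frac{\Delta_T}z\\&-(1-\theta)\big(i(L)+\Sigma\big)-j(0)+O(\kappa\mathcal E/z),\end{aligned}\tag{25}$$
where
$$\Phi=\langle Y;U\rangle-\theta\langle X;U\rangle-(1-\theta)\Big(\langle\hat S;U\rangle+\frac{\varepsilon\chi}{2c}\Big)-\theta\Big(\frac n2\log\frac Q{d_0}-\frac w{2d_0}\Big).$$

We now evaluate $\Phi$. Its three information densities sum to
$$-\langle U'|Y\rangle+\theta\langle U'|X\rangle+(1-\theta)\langle U'|S'\rangle.$$
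The residuals in these terms are $S'-V+\varepsilon X$, $S'$ and $(1+\varepsilon)X$. Their variances under $\mathsf G$ are $z$, $Q+d$ and $s$.

Write $[\,\cdot\,]=\mathbb E-\mathbb E_*$. Since $(Q+d)d_0=Qd$, the logarithmic terms of $\Phi$ sum to $n(R_L-\theta r)$. The remaining terms, multiplied by $2z$, are
$$\begin{aligned}&-\big[\|S'-V+\varepsilon X\|^2\big]+(1-\gamma)\big[\|S'\|^2\big]+\varepsilon(1+\varepsilon)p\\&\qquad-\frac{2\varepsilon}\gamma\big[X\cdot(V-\gamma S')\big]+\frac1\gamma\big[\|V-\gamma S'\|^2\big].\end{aligned}$$
On expansion, every term that contains $S'$ cancels. Since $[\|V\|^2]=0$ and $[X\cdot V]=\xi$, what remains is $\varepsilon p-2\varepsilon\xi d/Q$. Thus
$$\Phi=n(R_L-\theta r)+\frac{\varepsilon p}{2z}-\frac{\theta\varepsilon\xi}Q.$$

Define the nonnegative quantity
$$\mathcal H=\delta_Y+\Delta_T+i(L)+\Sigma^++j(0)^+.$$
By (15), (19), (24) and (25),
$$I(M;Y)-\theta I(S;T)\le n(R_L-\theta r)+\frac{\varepsilon p}{2z}-\frac{\mathcal H-O(\kappa\mathcal E)}z.\tag{26}$$

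#### Step 8: Absorbing the error

It remains to show that $\mathcal E=O(\mathcal H)$. Put $\lambda_g=x(L-g)/(Lx_g)$. Subtracting a multiple of $1/x_g$ from $\Psi_M$ does not change its deficit, so
$$\Delta_M=\max_{0\le g\le L}\big\{\Gamma_M(g)-\lambda_g\Gamma_M(0)-(1-\lambda_g)\Gamma_M(L)\big\}.$$
The same formula gives $\Delta_T$ in terms of $\Gamma_T$, with weights $y(L-g)/(Ly_g)$. These weights differ from $\lambda_g$ by at most $\varepsilon/y=O(\kappa)$. Therefore (10), (11) and (15) give
$$\Delta_M\le\Delta_T+i(L)+j(0)^++O(\kappa\mathcal E).$$

Moreover, $\delta_2(0)=j(0)+\delta_1(0)\le j(0)^++O(\Delta_M)$, and $\delta_W\le\Sigma^++O(\Delta_M)$ by (20). Summing these bounds yields
$$\mathcal E\le O(\mathcal H)+O(\kappa\mathcal E).$$

Since $\mathcal E$ is finite, it follows that $\mathcal E=O(\mathcal H)$ for small $\kappa$. Decreasing $\kappa$ once more, we have $\mathcal H-O(\kappa\mathcal E)\ge0$ in (26). This proves (3). ∎
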